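# When does a non-minimal coupling shorten warm braneworld inflation?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study warm inflation on the normal branch of a warped DGP brane, with the inflaton coupled to the induced curvature through $-\frac12\xi R\varphi^2$. Numerical examples have suggested that this coupling lowers the number of e-folds. We derive a necessary and sufficient criterion for this effect at any energy and dissipation ratio. For $V\propto|\varphi|^n$ and $\Gamma\propto|\varphi|^pT^c$ at strong dissipation, the coupling shortens inflation for all remaining parameters if and only if $c\le2$ and $n+c\le4$. It prolongs inflation for all of them if and only if $c\ge2$ and $n+2c\ge8$. We prove that the criterion governs the total e-fold count of exact solutions in the limit of long inflation. We also find an exactly monotone entropy, which gives a proof of graceful exit without slow roll and shows that exit can fail for an exponential potential.

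**Keywords:** Warm Inflation, Braneworld Scenario, Scalar-Tensor Theories

## 1. Introduction

An inflationary model must supply enough accelerated expansion and must then stop accelerating. In warm inflation (Berera 1995) both requirements involve a radiation bath, which the inflaton feeds through a friction coefficient $\Gamma$. Microscopic models typically make this coefficient depend on temperature. Examples are $\Gamma\propto T$ (Bastero-Gil et al. 2016) and $\Gamma\propto T^3$ (Berghaus et al. 2020). Moss & Xiong (2008) showed that linear stability of slow roll requires $|\partial\ln\Gamma/\partial\ln T|<4$. Das & Ramos (2021) obtained slow-roll conditions for graceful exit in general relativity. Alho et al. (2022) gave a rigorous global analysis of minimally coupled monomial models with field-dependent friction.

A coupling of the inflaton to the Ricci scalar is generated by renormalization, and it can strongly restrict cold chaotic inflation (Futamase & Maeda 1989). Four-dimensional warm inflation with this coupling has recently been studied in slow roll by Casado-Turrión et al. (2026), and for non-canonical fields by Peng et al. (2026).

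Extra dimensions change the relation between energy density and expansion rate. The warped DGP model (Maeda et al. 2003) combines the bulk of Randall & Sundrum (1999) with the induced gravity of Dvali et al. (2000). Bouhmadi-López & Wands (2005) derived its equations for a non-minimally coupled scalar. Minimal warm inflation on this brane was considered by del Campo & Herrera (2007), and non-minimal cold inflation by Nozari & Fazlpour (2007). Nozari & Shoukrani (2012, hereafter NS) combined the two. From plots of slow-roll expressions with temperature-independent $\Gamma$, they concluded that the coupling lowers the number of e-folds and that inflation ends naturally. They noted that the first conclusion depends on the model, but did not determine how. To our knowledge this dependence is not known in four dimensions either.

Our aim is to determine it. We first prove when inflation ends, using the exact equations (Results 1 and 2). We then show that the exact number of e-folds is asymptotic to an explicit integral (Result 3). Finally we find the sign of its dependence on $\xi$ and classify the monomial models (Results 4 and 5). The conclusion of NS is confirmed for their quadratic model. It is reversed for the same potential with strong cubic dissipation.

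A dot denotes a time derivative, and a prime the derivative of a function of one variable.

## 2. The Setup

We take a $Z_2$-symmetric brane with the action

$$
\mathcal I=\frac1{2\kappa_5^2}\int d^5X\sqrt{-g^{(5)}}\,\big(R^{(5)}-2\Lambda_5\big)+\int d^4x\sqrt{-g}\Big[\frac F2R-\frac12(\partial\varphi)^2-V-\lambda+\mathcal L_\gamma\Big],\tag{1}
$$

where $F=M^2-\xi\varphi^2$ and the usual boundary term is understood. We set $\Lambda_5=-6\mu^2<0$ and $\lambda=6\mu/\kappa_5^2$, so that the cosmological constant on the brane vanishes. We assume $\xi\ge0$, $V\ge0$ and $F>0$. The brane is spatially flat and there is no dark radiation. The inflaton and the bath, with $\rho_\gamma\propto T^4$, obey

$$
\ddot\varphi+(3H+\Gamma)\dot\varphi+V'+\xi R\varphi=0,\qquad \dot\rho_\gamma+4H\rho_\gamma=\Gamma\dot\varphi^2,\tag{2}
$$

with $R=6(\dot H+2H^2)$ and $\Gamma\ge0$. On the normal branch, equation (4.2) of Bouhmadi-López & Wands (2005) becomes

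$$
\Phi(H)+3H\dot F=\rho\equiv\tfrac12\dot\varphi^2+V+\rho_\gamma,\tag{3}
$$

where

$$
\Phi(H)=3FH^2+B(H),\qquad B(H)=\frac6{\kappa_5^2}\Big(\sqrt{H^2+\mu^2}-\mu\Big).
$$

In NS the term $3\xi H^2\varphi^2$ enters both the energy density and the induced-gravity coefficient. In (3) it is counted once. We define

$$
m(H)=\frac1{\kappa_5^2\sqrt{H^2+\mu^2}},\qquad \mathcal M=F+m(H),\qquad M_P^2=M^2+m(0),
$$

so that $\partial_H\Phi=6H\mathcal M$ and $\Phi\le3M_P^2H^2$. Differentiating (3) and using (2) gives

$$
-2\mathcal M\dot H=E+\ddot F-H\dot F,\qquad E\equiv\dot\varphi^2+\tfrac43\rho_\gamma .\tag{4}
$$

Equations (2) and (4) can be solved for $\ddot\varphi$ and $\dot H$, because their determinant is proportional to $\mathcal M+6\xi^2\varphi^2>0$. We consider solutions with $H>0$ and $\rho_\gamma>0$ initially. By (2) and (3), both remain positive. Inflation means $\ddot a>0$.

To give slow roll a precise meaning, we introduce a family of models with parameters $\delta>0$ and $L\ge1$:

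$$
\varphi=Lx,\quad \xi=\frac\zeta{L^2},\quad V=U(x),\quad \rho_\gamma=\delta r,\quad \Gamma=\frac{\gamma(x,r)}\theta,\quad \theta\equiv\delta L^2\le1 .\tag{5}
$$

The dissipation ratio is $Q=\Gamma/3H=\gamma/(3\theta H)$. Long inflation corresponds to $\delta\to0$ with $\theta\to\theta_0\in[0,1]$.

- For $L=1$ we have $\theta_0=0$. This is strong dissipation at fixed $V$ and $\xi$, and it includes $\xi=1/6$.
- For $\theta=1$ the limit keeps $Q$ finite, with a large field range and small $\xi$.

Any single model belongs to such a family, with $\delta=L=1$. Below, constants $C$ and $O$-symbols are independent of $\delta$ and $L$. By the *monomial model* we mean

$$
U=U_0|x|^n,\qquad \gamma=\gamma_0|x|^pr^{c/4},\qquad n>1,\quad p\ge0,\quad 0\le c<4,\tag{6}
$$

with $U_0,\gamma_0>0$. For this model we write $\Delta=8+4p+nc-2n$.

We begin with the exit from inflation. Neither $H$ nor $\rho$ need be monotone, so we construct a quantity that is. Let

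$$
\Pi(z)=2Fz+2\int_0^zm(z')\,dz' .
$$

This function is odd and increasing, and $\partial_z\Phi=3z\,\partial_z\Pi$. Define $\bar H$ and $S$ by

$$
\Pi(\bar H)=\Pi(H)+\dot F,\qquad S=\frac F{\bar H^2}+2\int_{\bar H}^\infty\frac{m(z)}{z^3}\,dz .\tag{7}
$$

Since $\Phi(H)\le3H\Pi(H)$, equation (3) gives $0<\rho\le3H\Pi(\bar H)$, so $\bar H>0$. The difference $\bar H-H$ has the sign of $\dot F$, and $|\bar H-H|\le|\dot F|/2F$. For constant $F$, the quantity $8\pi^2S$ is the horizon entropy of Sheykhi et al. (2007). Without the bulk term, $S$ is the inverse square of the Einstein-frame Hubble rate, up to normalization.

By (4), the time derivative of $\Pi(H)+\dot F$ is $-E+3H\dot F$. Hence

$$
2\big(F+m(\bar H)\big)\dot{\bar H}=-E+(3H-2\bar H)\dot F,
$$

and therefore

$$
\dot S=\frac{E+3\dot F(\bar H-H)}{\bar H^3}\ \ge\ \frac E{\bar H^3}.\tag{8}
$$

Next,

$$
\Phi(\bar H)-\Phi(H)=3\int_H^{\bar H}z\,\partial_z\Pi\,dz\ \ge\ 3H\dot F
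$$

for either ordering of $H$ and $\bar H$. Thus $\rho\le\Phi(\bar H)$. Let $H_0(\varphi)$ solve $\Phi(H_0)=V$, and let $S_0(\varphi)$ be the value of $S$ at $\bar H=H_0$. Then $\bar H\ge H_0$, and direct differentiation of $S_0$ gives the second relation in

$$
S\le S_0(\varphi),\qquad S_0'=-\frac{V'+12\xi\varphi H_0^2}{3H_0^4}.\tag{9}
$$

For $\xi>0$, the bulk term keeps $H_0$ finite and $S_0$ positive at the point $\varphi_b=M/\sqrt\xi$ where $F=0$.

It is convenient to use $h=M_P/\sqrt S$. From $F\le S\bar H^2\le M_P^2$ and (8) we obtain

$$
\bar H\le h\le\frac{M_P\bar H}{\sqrt F},\qquad \rho\le3M_P^2h^2,\qquad -\dot h\ge\frac E{2M_P^2}.\tag{10}
$$

Suppose that $\Gamma$ is continuous for $\rho_\gamma\ge0$, and that $\varphi$ is confined to a compact interval on which $F>0$. By (10), all of $\dot\varphi$, $\rho_\gamma$ and $H$ are bounded, so the solution exists for all later times. We use Barbalat's lemma: a uniformly continuous function whose integral converges tends to zero. Since $E$ is integrable and has a bounded derivative, $E\to0$. Since $\ddot\varphi$ is a continuous function of the bounded state, it is uniformly continuous in time, so $\ddot\varphi\to0$. Equations (2)–(4) then give

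$$
\dot H\to0,\qquad \bar H-H\to0,\qquad V'+12\xi\varphi H^2\to0,\qquad \Phi(H)-V\to0 .\tag{11}
$$

If $S$ is also bounded, then $\bar H^2\ge F/S$ shows that $H$ stays away from zero at late times.

We now bound the expansion at low energy in the monomial model with $\Delta>0$. The idea is the virial argument of Turner (1983), used as an exact inequality instead of an average over oscillations. Consider an interval $[t_1,t_2]$ with $h_1=h(t_1)$ small, and put

$$
N=\ln\frac{a(t_2)}{a(t_1)},\qquad \sigma=\ln\frac{h_1}{h(t_2)} .
$$

By (10),

$$
|x|\le Ch^{2/n},\qquad |\dot\varphi|\le Ch,\qquad \rho_\gamma\le Ch^2 .
$$

Thus $F=M^2+o(1)$ and $\dot F=o(h)$, where small terms refer to $h_1\to0$ and are uniform in $t$, $\delta$ and $L$. Equations (7) and (3) then give $H=h(1+o(1))$ and $\rho=3M_P^2h^2(1+o(1))$. The last inequality in (10) gives

$$
\int\frac Eh\,dt\le2M_P^2\sigma,\qquad \int h^{j-1}E\,dt\le\frac{2M_P^2}{j}\,h_1^j\quad(j>0).\tag{12}
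$$

Let $w=\dot\varphi+6\xi H\varphi$, which is $O(h)$. Equation (2) implies the identity

$$
nV=\dot\varphi^2-\frac{d(\varphi w)}{dt}-\big[3(1-4\xi)H+\Gamma\big]\varphi\dot\varphi-12\xi H^2\varphi^2 .
$$

With $\varepsilon_*=\min\{2,\,3n/(n+2)\}>1$, it follows that

$$
\rho\le\frac{3E}{2\varepsilon_*}+\frac1n\Big[-\frac{d(\varphi w)}{dt}+(Ch+\Gamma)|\varphi\dot\varphi|\Big].
$$

We divide by $3M_P^2h$, integrate, and use (12). This gives

$$
(1-o(1))N\le\frac\sigma{\varepsilon_*}+C(J_1+J_2+J_3),\tag{13}
$$

where

$$
J_1=\Big|\int\frac{d(\varphi w)}h\Big|,\qquad J_2=\int|\varphi\dot\varphi|\,dt,\qquad J_3=\int\frac{\Gamma|\varphi\dot\varphi|}h\,dt .
$$

Since $|\varphi w|\le CLh^{1+2/n}$ and $h$ is monotone, integration by parts gives $J_1\le CLh_1^{2/n}$. For any $\eta>0$ we have $|\varphi\dot\varphi|\le\eta h+\varphi^2\dot\varphi^2/(4\eta h)$. Hence (12) gives $J_2\le2\eta N+C_\eta L^2h_1^{4/n}$.

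To estimate $J_3$, set

$$
X=\frac{\Gamma\dot\varphi^2}{h^2},\qquad Y=\frac{\rho_\gamma}h,\qquad \nu=\frac{2\Delta}{n(4+c)}>0,\qquad K=\frac{h^\nu}\delta .
$$

In the monomial model $\Gamma\varphi^2=\gamma_0|x|^{p+2}\rho_\gamma^{c/4}\delta^{-(4+c)/4}$. Therefore

$$
\frac{\Gamma|\varphi\dot\varphi|}h=X^{1/2}(\Gamma\varphi^2)^{1/2}\le C(KX)^{1/2}(KY)^{c/8}h^{(4-c)/8}\le\eta h+C_\eta K(X+Y).
$$

The last step is Young's inequality, since the three exponents add up to one. By (12), $\int h^\nu Y\,dt\le Ch_1^\nu$. The radiation equation gives

$$
\int h^\nu X\,dt=\int h^{\nu-2}(\dot\rho_\gamma+4H\rho_\gamma)\,dt\le Ch_1^\nu .
$$

Here the first term is integrated by parts using $\rho_\gamma\le Ch^2$, and the second is bounded by (12). Thus $J_3\le2\eta N+C_\eta h_1^\nu/\delta$.

Recall that $L\le L^2\le1/\delta$. Taking $\eta$ and $h_1$ small in (13), we obtain a constant $\varepsilon_1>1$ such that

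$$
N\le\frac\sigma{\varepsilon_1}+\frac C\delta\big(h_1^{2/n}+h_1^\nu\big).\tag{14}
$$

Since $\frac12\le H/h\le2$, we also have

$$
\ln\frac{\dot a(t_2)}{\dot a(t_1)}\le N-\sigma+\ln4 .\tag{15}
$$

If the interval is inflationary, the left side of (15) is non-negative. Combining it with (14) then gives

$$
\delta N\le C\big(\delta+h_1^{2/n}+h_1^\nu\big).\tag{16}
$$

Consider now any solution of this model with $S(0)>S_0(\varphi_b)$. By (8) and (9), $|\varphi|$ stays bounded away from $\varphi_b$. For $\xi=0$ no condition is needed, because (10) confines the field. If $S$ were bounded, (11) would force $\varphi\to0$ and then $H\to0$, whereas $H$ would have to stay away from zero. Hence $h\to0$ and $\sigma\to\infty$. Equations (14) and (15) now give our first result.

**Result 1.** *In the monomial model with $\Delta>0$, every solution with $S(0)>S_0(\varphi_b)$ exists for all later times and satisfies $\dot a\to0$. In particular, inflation ends. For $\xi=0$ this holds for every solution.*

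No slow-roll assumption is involved. The hypothesis covers a field released from rest at any $|\varphi|<\varphi_b$ into a sufficiently dilute bath. The inequality $\Delta>0$ is condition (3.11) of Das & Ramos (2021), found there in slow roll for a minimally coupled field in four dimensions.

The entropy also shows how exit can fail. If $S(0)$ exceeds the value of $S_0$ at both ends of an interval containing $\varphi(0)$, then (8) and (9) confine the field to that interval. If $V>0$ there, $S$ is bounded, and (11) gives the following.

**Result 2.** *Let $V>0$ and $F>0$ on $[\varphi_1,\varphi_2]$, and let $\Gamma\ge0$ be any continuous dissipation law. If $\varphi(0)$ lies in this interval and $S(0)>\max\{S_0(\varphi_1),S_0(\varphi_2)\}$, then $H$ stays away from zero and $\dot H/H^2\to0$. The number of e-folds is infinite.*

This is a nonlinear, dissipative version of the linear stability of de Sitter points found by Bouhmadi-López & Wands (2005). It applies to $V=V_0e^{-b\varphi}$ with $b>0$, the second example of NS. Here $S_0'(0)>0$. At $\varphi_b$ we have $V=B(H_0)\le6H_0/\kappa_5^2$, so (9) gives $S_0'(\varphi_b)<0$ whenever

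$$
\sqrt\xi\,M\kappa_5^4\,V(\varphi_b)>3b .
$$

In that case $S_0$ has an interior maximum exceeding both endpoint values. For every $\xi>0$ and sufficiently large $V_0$, an open set of solutions therefore inflates forever.

We now turn to the number of e-folds. Write $\dot x=-\delta v$ and $f=U'+12\zeta xH^2$. The exact equations (2)–(4) become

$$
\begin{aligned}
&\theta\dot v+(3\theta H+\gamma)v=f+6\zeta x\dot H,\qquad \dot r+4Hr=\gamma v^2,\\
&\Phi(H)+6\delta\zeta xvH=U+\delta\big(\tfrac12\theta v^2+r\big),\\
&-2\mathcal M\dot H=\delta\big[\theta v^2+\tfrac43r+2\zeta x\dot v-2\delta\zeta v^2-2\zeta xvH\big].
\end{aligned}\tag{17}
$$

The corresponding slow-roll equations and e-fold density are

$$
\Phi(H)=U,\qquad Dv=f,\qquad 4Hr=\gamma v^2,\qquad g\equiv\frac H{|v|},\tag{18}
$$

where $D=3\theta H+\gamma$.

For the moment let $U$ and $\gamma$ be arbitrary smooth positive functions. Define

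$$
c=4\,\frac{\partial\ln\gamma}{\partial\ln r}=\frac{\partial\ln\Gamma}{\partial\ln T},\qquad q=\frac\gamma D=\frac Q{1+Q},
$$

and assume $\sup|c|<4$. Let $\mathcal J$ be a compact interval of $x$ on which $F>0$ and $f\ne0$. The equation for $r$ is $4HrD^2/\gamma=f^2$. Its left side has logarithmic derivative $(4-c+2qc)/4$ with respect to $r$, which is bounded below by a positive constant. So (18) has a unique smooth solution $(H_0,v_0,r_0)$, continuous in $\theta\in[0,1]$.

We show that exact solutions follow it, uniformly in $\theta$. This is a singular-perturbation argument of Tikhonov type, built on the linear stability found by Moss & Xiong (2008). Let

$$
u_1=\frac v{v_0}-1,\qquad u_2=\frac r{r_0}-1,
$$

and suppose $|u|\le e$ initially. While $|u|\le\frac12$, equation (17) gives $H=H_0+O(\delta)$. Eliminating $\dot H$ gives

$$
I\dot v=f-Dv+O(\delta),\qquad I=\theta+\frac{6\delta\zeta^2x^2}{\mathcal M},\qquad \theta\le I\le C\theta .
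$$

Replacing $H$ by $H_0$ in these expressions changes the equation by $O(\delta)$. Let $\tau=I/D$, $a_1=1-c/4$ and $a_2=qc/4$, all evaluated on the slow-roll solution. Then

$$
\tau\dot u_1=-u_1-a_2u_2+O(|u|^2+\delta),\qquad \frac{\dot u_2}{4H_0}=2u_1-a_1u_2+O(|u|^2+\delta).\tag{19}
$$

The coefficients are bounded and have time derivatives $O(\delta)$. Put

$$
\omega=\frac{a_1+a_2}2,\qquad W=\tau u_1^2+\frac{\omega u_2^2}{4H_0}.
$$

From (19),

$$
\tfrac12\dot W=-u_1^2+a_1u_1u_2-\omega a_1u_2^2+O(|u|^3+\delta|u|).
$$

The quadratic form is uniformly negative definite and $\omega$ is bounded away from zero, because $a_1$ and $a_1+2a_2$ have positive lower bounds. For small $|u|$ we therefore have $\dot W\le-W/C+C\delta^2$, and hence $|u_2|\le C(e+\delta)$. The first equation in (19) then prevents $|u_1|$ from exceeding a fixed multiple of $e+\delta$. Thus $u$ remains small while the field crosses $\mathcal J$.

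Moreover $\dot v=O((e+\delta)/\theta)$ and $\delta\le\theta$, so (17) gives $\dot H=O(e+\delta)$. For small $e+\delta$ the crossing is therefore inflationary, and it produces $N_{\mathcal J}$ e-folds with

$$
\delta N_{\mathcal J}=\int_{\mathcal J}g\,dx+O(e+\delta).\tag{20}
$$

In the monomial model we can continue to the true end of inflation, where slow roll fails. For $x>0$, equations (18) give

$$
\gamma^{4-c}D^{2c}=G^{4+c},\qquad G^{4+c}\equiv\gamma_0^4x^{4p}\Big(\frac{f^2}{4H}\Big)^c .
$$

Since $\gamma\le D$, we have $\gamma\le G\le D$, and so

$$
\frac{HG}f\le g\le\frac{HG}f+\frac{3\theta H^2}f .\tag{21}
$$

As $x\to0$, $H$ scales as $x^{n/2}$ and $f$ as $x^{n-1}$. Then $HG/f$ scales as $x^{-1+\Delta/(4+c)}$ and $H^2/f$ as $x$. Hence $g$ is integrable at zero exactly when $\Delta>0$.

Start at $x_i>0$ with $\zeta x_i^2<M^2$, and apply (20) on $[x_1,x_i]$. On arrival at $x_1$, equation (10) gives $h_1\le C(H_0(x_1)+o(1))$ as $\delta\to0$. If $\Delta>0$ and $x_1$ is small, (16) bounds the remaining inflationary e-folds. Letting first $\delta\to0$ and then $x_1\to0$ removes their contribution to $\delta N$. If $\Delta\le0$, the lower bound from (20) diverges as $x_1\to0$. We have proved the following.

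**Result 3.** *In the monomial model let $\delta\to0$ and $\theta\to\theta_0$, with initial data at $x_i$ satisfying $e\to0$. Let $N_{\rm end}$ be the exact number of e-folds up to the first zero of $\ddot a$. Then*

$$
\delta N_{\rm end}\longrightarrow\mathcal N(\zeta)\equiv\int_0^{x_i}g\,dx,\tag{22}
$$

*where $g$ is evaluated at $\theta_0$. The limit is finite if and only if $\Delta>0$.*

It remains to find how $g$ depends on the coupling. We return to general $U$ and $\gamma$, and take $x\ne0$. A hat denotes $\partial_\zeta\ln|\cdot|$ at fixed $x$ on the solution of (18). The Friedmann equation and the definition of $f$ give

$$
\hat H=\frac{x^2}{2\mathcal M}>0,\qquad \hat f=k\hat H,\qquad k\equiv\frac{24H^2(M^2+m)}{xf}.
$$

The other two equations in (18) give

$$
\hat v=(k-1+q)\hat H-\frac{qc}4\hat r,\qquad \Big(1-\frac c4\Big)\hat r=2\hat v-\hat H .
$$

Eliminating $\hat r$ and using $\hat g=\hat H-\hat v$, we find

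$$
\frac{\partial\ln g}{\partial\zeta}=\frac{x^2}{2\mathcal M}\,\frac{4-c}{4-c+2qc}\,(k_c-k),\qquad k_c=2-\frac{2q(2-c)}{4-c}.\tag{23}
$$

The factors in front of $k_c-k$ are positive.

**Result 4.** *For any smooth positive potential and dissipation law with $\sup|c|<4$, the derivative of the e-fold density with respect to the coupling is negative if and only if $k>k_c$. It is positive if and only if $k<k_c$.*

The threshold $k_c$ moves monotonically from $2$ at weak dissipation to $4/(4-c)$ at strong dissipation. The competition is between the increase of the force, measured by $k$, and the increase of the Hubble rate. For $c>0$ a faster field also heats the bath and raises its own friction, which weakens the effect of the force. If the field rolls away from the origin, then $k<0<k_c$, and the coupling always raises $g$.

For a field rolling towards the origin, let $n=xU'/U>0$ be the local slope, and put

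$$
A=3M^2H^2,\qquad y=\frac{\zeta x^2}{M^2}\in[0,1),\qquad s=\frac{HB'}B=1+\frac\mu{\sqrt{H^2+\mu^2}}\in(1,2).
$$

Using $U=A(1-y)+B$ and $6mH^2=sB$, we obtain

$$
k=\frac{8A+4sB}{[n+(4-n)y]A+nB}.\tag{24}
$$

This is a weighted mean of $8/[n+(4-n)y]$ and $4s/n$, with positive weights. Consequently

$$
\min\Big\{2,\frac4n\Big\}<k<\max\Big\{2,\frac8n\Big\}.\tag{25}
$$

Both bounds are sharp. In the four-dimensional regime $A\gg B$, the value of $k$ approaches $8/n$ at $y=0$ and $2$ as $y\to1$. In the five-dimensional regime $B\gg A$, $H\gg\mu$, it approaches $4/n$. Each regime can be realized at a given $x$ by choosing $M$, $\kappa_5$, $\mu$ and the height of the potential.

We can now classify the monomial models. In the statement below, "for all parameters" means for all positive $M,\kappa_5,\mu,U_0,\gamma_0,x_i$, for all $p\ge0$ with $\Delta>0$, and for all $\theta_0$ in the indicated range.

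**Result 5.** *Fix $n>1$ and $0\le c<4$. The function $\mathcal N(\zeta)$ on $0\le\zeta<M^2/x_i^2$ is strictly monotone for all parameters exactly in the following cases.*

| Dissipation regime | Decreasing if and only if | Increasing if and only if |
|---|---|---|
| Strong, $\theta_0=0$ | $c\le2$ and $n+c\le4$ | $c\ge2$ and $n+2c\ge8$ |
| Arbitrary, $0\le\theta_0\le1$ | $c\le2$ and $n\le2$ | $c\ge2$ and $n\ge4$ |

*By (22), for two fixed couplings the exact counts $N_{\rm end}$ are ordered in the same way once $\delta$ is small enough.*

For sufficiency we compare (25) with $k_c$. In the first row $k_c=4/(4-c)$. The conditions $k_c\le\min\{2,4/n\}$ and $k_c\ge\max\{2,8/n\}$ are precisely the two entries. In the second row $k_c$ lies between $2$ and $4/(4-c)$. The first entry then gives $k>2\ge k_c$, and the second gives $k<2\le k_c$. In each case (23) has a strict sign at every $x$, and we integrate.

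For necessity in the first row, note that at $\theta_0=0$

$$
g={\rm const}\times x^{4p/(4+c)}\,H^{4/(4+c)}\,f^{-(4-c)/(4+c)},\tag{26}
$$

where $H$ and $f$ do not depend on $p$. Suppose an entry fails. By the sharpness of (25), we can choose parameters and nearby couplings $\zeta_1<\zeta_2$ such that $g(x_i,\zeta_2)-g(x_i,\zeta_1)$ has the opposite strict sign. As $p\to\infty$, the weight $x^{4p/(4+c)}$ concentrates the integral (22) at $x_i$. So $\mathcal N(\zeta_2)-\mathcal N(\zeta_1)$ has that sign for large $p$.

In the second row, the conditions on $c$ are necessary by the first row. For the conditions on $n$, take $\theta_0=1$ and $\gamma_0\to0$. By (21) and dominated convergence, $\mathcal N$ tends to $\int_0^{x_i}3H^2f^{-1}dx$. The derivative of this limit at $\zeta=0$ is

$$
\int_0^{x_i}\frac{3H^2x^2}{2\mathcal MU'}\,(2-k)\,dx .\tag{27}
$$

If $n<4$, choose $U_0$ so small that $H\ll\mu$ on the whole interval. Then $k$ is uniformly close to $8/n>2$, and (27) is negative.

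If $n>2$, first set $M=0$ in (27). Then $k=4s/n\to4/n<2$ as $x\to\infty$, while the weight grows without bound. So (27) is positive for large $x_i$, and by continuity it remains positive for small $M>0$.

In both cases the resulting strict inequality between two couplings persists for small $\gamma_0>0$. This completes the proof.

The quadratic potential with $\Gamma\propto\varphi^2$, used by NS, has $(n,c)=(2,0)$. The coupling therefore lowers $\mathcal N$ at every energy and dissipation ratio. The same potential with strong cubic dissipation, $(n,c)=(2,3)$, has the opposite behaviour for all parameters. The quartic potential with cubic dissipation has the opposite behaviour at every dissipation ratio.

For the quartic potential with strong linear dissipation we have $k_c=4/3$. Here $k\to2$ in the four-dimensional regime and $k\to1$ in the five-dimensional regime, so the extra dimension itself reverses the sign of the effect.

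As a check, in the limit $B\to0$ equation (26) gives

$$
\frac{g(\zeta)}{g(0)}=(1-y)^{\frac{2-c}{4+c}}\Big(1+\frac{4-n}n\,y\Big)^{-\frac{4-c}{4+c}} .
$$

For $n=2$ this equals $(1-y)^{1/2}/(1+y)<1$ at $c=0$, and $(1-y^2)^{-1/7}>1$ at $c=3$, whenever $0<y<1$.

All e-folds here are counted in the Jordan frame. As in NS, models are compared at the same initial field, potential and dissipation law. The warm condition $T>H$ does not affect the classification. Indeed, (2)–(4) are invariant when $H$, $\mu$, $\kappa_5^{-2}$, $\Gamma$ and $1/t$ are multiplied by a constant $\ell$, and $V$ and $\rho_\gamma$ by $\ell^2$. This leaves $N$ unchanged and multiplies $T/H$ by $\ell^{-1/2}$.

## 3. Summary

A non-minimal coupling raises the Hubble rate, changes the force on the inflaton, and through them changes the temperature of the bath. On the normal branch of a warped DGP brane, the net effect on the number of e-folds is decided by the single inequality $k>k_c$. For monomial models this gives the complete classification in Result 5. The decrease observed by NS holds for all parameters in one explicit region of exponents. In a second region, which includes the quartic model with cubic dissipation, the coupling prolongs inflation for all parameters. Outside these regions the sign depends on the remaining parameters.

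The entropy (7) is monotone for the exact equations. It proves exit for monomial models with $\Delta>0$, gives trapping regions for the exponential potential, and controls the final stage of inflation in the e-fold count.

Results 1 and 2 hold at finite values of all parameters. The ordering of exact e-fold counts is proved for sufficiently small $\delta$, and we have not computed an explicit threshold. The analysis concerns the homogeneous background without dark radiation, and makes no claim about the perturbation spectra.

## References

- Alho, A., Bessa, V., & Mena, F. C. 2022, arXiv:2212.02942
- Bastero-Gil, M., Berera, A., Ramos, R. O., & Rosa, J. G. 2016, Phys. Rev. Lett., 117, 151301
- Berera, A. 1995, Phys. Rev. Lett., 75, 3218
- Berghaus, K. V., Graham, P. W., & Kaplan, D. E. 2020, JCAP, 03, 034
- Bouhmadi-López, M., & Wands, D. 2005, Phys. Rev. D, 71, 024010 (hep-th/0408061)
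- Casado-Turrión, A., Ferraz, P. B., Karčiauskas, M., & Terente Díaz, J. J. 2026, arXiv:2608.20293
- Das, S., & Ramos, R. O. 2021, Phys. Rev. D, 103, 123520 (arXiv:2005.01122)
- del Campo, S., & Herrera, R. 2007, arXiv:0708.1460
- Dvali, G., Gabadadze, G., & Porrati, M. 2000, Phys. Lett. B, 485, 208
- Futamase, T., & Maeda, K. 1989, Phys. Rev. D, 39, 399
- Maeda, K., Mizuno, S., & Torii, T. 2003, Phys. Rev. D, 68, 024033
- Moss, I. G., & Xiong, C. 2008, JCAP, 11, 023 (arXiv:0808.0261)
- Nozari, K., & Fazlpour, B. 2007, arXiv:0708.1916
- Nozari, K., & Shoukrani, M. 2012, arXiv:1204.1714 (NS)
- Peng, Z.-P., et al. 2026, arXiv:2610.40159
- Randall, L., & Sundrum, R. 1999, Phys. Rev. Lett., 83, 4690
- Sheykhi, A., Wang, B., & Cai, R.-G. 2007, Nucl. Phys. B, 779, 1
- Turner, M. S. 1983, Phys. Rev. D, 28, 1243
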